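\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{rem}{Remark}
\newtheorem{result}{Result}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Omt}{\widetilde{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Sublinear Algorithms for Estimating the Cost of Hierarchical Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal value of Dasgupta's objective measures how well a graph can be clustered hierarchically. Agarwal, Khanna, Li and Patil determined the space, queries and communication needed to \emph{find} a good hierarchy. They asked whether it is cheaper to \emph{estimate} the optimal cost. We answer this question for unweighted graphs with $n$ vertices and $m$ edges in three models.
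(1) In single-pass streams, the space complexity is $\min\{n,n^4/m^2\}$. Estimation therefore beats the $\Omega(n)$ bound for finding a tree once $m$ is polynomially above $n^{3/2}$.
(2) In one round of massively parallel computation, the memory needed per machine is $n^{5/4}$, whereas finding a tree needs $n^{4/3}$.
(3) With polylogarithmically many rounds of adaptive queries, the worst-case query complexity is $n^{4/3}$, the same as for finding a tree.
These bounds are tight up to $n^{o(1)}$ factors. The upper bounds give $(1+\eps)$-approximations, and the lower bounds rule out $n^{o(1)}$-approximations. In the first two models we determine the whole tradeoff with the approximation ratio.

Our algorithms rest on a sampling theorem. The subgraph induced by a random $p$-fraction of the vertices determines the optimal cost up to a factor $1\pm\eps$ and an additive $\Ot(n^2/p)$. This holds for every graph, with no assumption on degrees or expansion.
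\end{abstract}

\section{Introduction}

A hierarchical clustering (HC) of a similarity graph $G=(V,E)$ is a rooted tree $\T$ whose leaves are the vertices. Let $|\T_{uv}|$ be the number of leaves below the least common ancestor of $u$ and $v$. Dasgupta \cite{Das} proposed to minimize
\[
\mathsf{cost}_G(\T)=\sum_{uv\in E}|\T_{uv}|.
\]
We write $\OPT(G)$ for the minimum. Its value is informative even without the tree. A graph of degree $d$ that splits into cliques has optimal cost about $nd^2$, while an expander of the same degree has optimal cost about $n^2d$.

Agarwal, Khanna, Li and Patil \cite{AKLP} studied how to find a near-optimal tree in a massive graph. They showed that the task takes about $n$ space in a stream, $n^{4/3}$ queries in the worst case, and $n^{4/3}$ memory per machine in one round of massively parallel computation (MPC). Their lower bounds use the fact that a tree must be output, and they closed with the following problem.

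\begin{center}
\emph{Can the optimal cost be estimated with fewer resources than it takes to find a good tree?}
\end{center}

For general graphs, no estimator was known to beat the algorithms that find a tree, and we know of no earlier bounds specific to estimation in the query or MPC models. We show that the answer depends on the model. Table~\ref{tab} lists the bounds.

\begin{rem}
All input graphs are simple and unweighted. An \emph{$\alpha$-estimate} is a number between $\OPT(G)$ and $\alpha\cdot\OPT(G)$. As in \cite{AKLP}, the $(1+\eps)$ guarantees allow unbounded computation on the stored summary. In polynomial time they lose a factor $O(\sqrt{\log n})$ \cite{CC}. The notation $\Ot$ and $\Omt$ hides factors polynomial in $\log n$ and $1/\eps$.
\end{rem}

\begin{table}[h]
\centering\small
\caption{\textbf{Summary of Results.} Upper bounds are for $(1+\eps)$-estimates and lower bounds for $\mathrm{polylog}(n)$-estimates. The constant $\theta>0$ is arbitrary. The column for finding a tree omits $n^{o(1)}$ factors.}
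\label{tab}
\begin{tabular}{lccc}
\toprule
 & Finding a tree \cite{AKLP} & Estimation: upper & Estimation: lower\\
\midrule
Streaming, one pass & $n$ & $\Ot(\min\{n,n^4/m^2\})$ & $\Omega(\min\{n,n^4/m^2\}^{1-\theta})$\\
MPC, one round & $n^{4/3}$ & $\Ot(n^{5/4})$ & $\Omega(n^{5/4-\theta})$\\
Queries, polylog rounds & $n^{4/3}$ & $\Ot(n^{4/3})$ \cite{AKLP} & $\Omt(n^{4/3})$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Overview of Algorithmic Results}

\subsubsection{A Vertex Sampling Theorem}

A cut sparsifier discards edges but keeps every vertex, so it cannot lead to a summary of size $o(n)$. We show that almost all vertices can be discarded as well.

\begin{result}[Theorem~\ref{thm:main}]\label{res:main}
Let $U$ contain each vertex independently with probability $p\le\eps$. Then $\OPT(G[U])/p^3$ has expectation at most $\OPT(G)+n^2/p$. With high probability it is at least $(1-O(\eps))\OPT(G)-\Ot(n^2/p)$.
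\end{result}

Every graph has $\OPT(G)\ge m^2/n$, so a sample of $\Ot(n^4/m^2)$ vertices gives a $(1+\eps)$-estimate. It matters that the additive error on $s$ sampled vertices is $\Ot(n^3/s)$. The usual statistical rate $n^3/\sqrt{s}$ would require $n^8/m^4$ vertices, which is too many to improve the MPC bound of \cite{AKLP}.

The difficult direction is to extend a cheap tree on the sample to the whole graph. An unsampled vertex cannot simply join its neighbors, because each insertion enlarges a cluster and raises the cost of all edges split there. We control cluster sizes by putting prices on clusters. For vertices of degree about $D$, we then show that near-optimal responses to the prices can be described with $\Ot(n/D)$ bits. The sampling error for these vertices has a tail bound that is just strong enough for a union bound over the descriptions, at every scale $D$.

\subsubsection{Algorithms in the Three Models}

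Throughout the paper, let
\[
g(m,\alpha)=\min\Big\{n,\ \frac{n^4}{\alpha m^2}\Big\}.
\]

\begin{result}[Theorems~\ref{thm:streamub} and~\ref{thm:mpcub}]
Let $1\le\alpha\le n$. Given a lower bound $m_0$ on the number of edges, a $(1+\eps)\alpha$-estimate can be computed in one pass over a dynamic stream with $\Ot(g(m_0,\alpha)+1)$ space. It can also be computed from $\Ot(g(m_0,\alpha)^2+1)$ non-adaptive pair queries. In MPC, one round with $\Ot(n^{5/4}/\alpha^{1/4})$ memory per machine suffices.
\end{result}

The exponent $5/4$ has a simple source. Sparse graphs occupy few machines, dense graphs have short summaries, and the total communication peaks at $m=n^{3/2}$.

\subsection{Overview of Lower Bounds}

All of our hard instances replace each edge of an expander by a long gadget. Either every gadget connects its two ends or none does. The optimal costs in the two cases are far apart, and deciding which case holds requires information about every part of some gadget.

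\begin{result}[Theorems~\ref{thm:streamlb} and~\ref{thm:mpclb}]
For every constant $\theta>0$, an $\alpha$-estimate needs $\Omega(g(m,\alpha)^{1-\theta})$ space in one pass, until $\alpha$ is within a constant factor of the trivial ratio $n^2/m$. No one-round MPC protocol computes it with memory $s$ per machine when $n\le s\le n^{5/4-\theta}/\alpha^{1/4}$.
\end{result}

\begin{result}[Theorem~\ref{thm:querylb}]
Let $\alpha$ and $R$ be polylogarithmic, and let $n\le m\le n^{3/2}/\mathrm{polylog}(n)$. Computing an $\alpha$-estimate in $R$ rounds of queries requires $\Omt(\min\{m,n^4/m^2\})$ queries.
\end{result}

This matches the two-round algorithm of \cite{AKLP} throughout that range of densities. The bound degrades only polynomially in $R$: an estimator with $\Ot(n)$ queries on all graphs would need $n^{1/4-o(1)}$ rounds. We do not settle the query complexity under unlimited adaptivity.

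\subsection{Related Work}

Assadi, Chatziafratis, {\L}\k{a}cki, Mirrokni and Wang \cite{ACLMW} proved two streaming lower bounds for estimation. An $o(\log n/\log\log n)$-estimate needs $n^{1-o(1)}$ space, even with polylogarithmically many passes. An $n^{1/2-\theta}$-estimate is impossible in one pass with polylogarithmic space. We extend the first bound to every ratio $n^{o(1)}$ (Theorem~\ref{thm:multi}). We strengthen the second to $n^{1-\theta}$ space for all ratios up to a constant times $n$ (Theorem~\ref{thm:streamlb}). Kapralov, Kumar, Lattanzi, Mousavifar and Wrzos-Kaminska \cite{KKLMW} estimate the cost in sublinear time for clusterable graphs, given a few labeled seeds.

Vertex sampling is well studied for maximum cut and constraint satisfaction, both in dense graphs \cite{GGR,AFKK,BW} and at polynomial densities \cite{BHHS,BDV}. Those results allow an additive error proportional to the number of vertex pairs or constraints. For HC, the analogous error $\eps mn$ can be far larger than the optimum. Ghosh, Mishra, Raychaudhury and Sen \cite{GMRS} obtain a multiplicative gap close to $2$ for the distance to bipartiteness in dense graphs. HC differs from these problems in having an unbounded label set and size constraints at every scale.

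Several ingredients of our proofs are borrowed. Describing decisions by a small labeled sample goes back to \cite{AKK,GGR}, and linear programming duality is used to analyze samples in \cite{AFKK,BDV}. Comparing two candidate locations from a sample by the triangle inequality is Indyk's idea for the metric $1$-median \cite{Ind}. Finner's inequality \cite{Fin} is used as in the tail bounds for read-$k$ families \cite{GLSS}. Chains of switches come from Verbin and Yu \cite{VY}. Two devices of \cite{AKLP} reappear in the lower bounds: hiding edges inside cliques without changing degrees, and giving all machines identically distributed inputs.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:sampling} proves the sampling theorem, and Section~\ref{sec:alg} derives the algorithms. Sections~\ref{sec:streamlb}, \ref{sec:mpclb} and~\ref{sec:querylb} prove the lower bounds. Section~\ref{sec:concl} lists what remains open.

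\section{Notation and Preliminaries}\label{sec:prelim}

A \emph{cluster} of a tree is the set of leaves below a node. Trees may have any arity, although some optimal tree is binary. Deleting vertices or edges never increases $\OPT$. We write $\Gamma(v)$ for the neighbors of $v$, and $G[U]$ for the subgraph induced by $U$. To \emph{replace $v$ by $k$ twins} is to substitute $k$ mutually non-adjacent vertices, each with the neighbors of $v$. The graph $G^{(k)}$ results from doing this to every vertex. ``With high probability'' means with probability $1-1/\mathrm{poly}(n)$.

\begin{fact}\label{fact:range}
$m^2/n\le\OPT(G)\le mn$.
\end{fact}
\begin{proof}
In any tree, at most $i$ vertices $u$ satisfy $|\T_{uv}|\le i$. So the edges at $v$ cost at least $\deg(v)^2/2$ in total. Sum over $v$ and use convexity. The upper bound is immediate.
\end{proof}

\begin{fact}\label{fact:twins}
(a) Replace the vertices of $G$ by independent, identically distributed numbers of twins, possibly zero, with mean $\mu_1$ and second moment $\mu_2$. The expected optimal cost of the result is at most $\mu_1^3(\OPT(G)-2m)+2\mu_1\mu_2m$. In particular, $\OPT(G^{(k)})\le k^3\OPT(G)$.

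(b) $\OPT(G)\le\OPT(G^{(k)})/k^3+2m$.
\end{fact}
\begin{proof}
For (a), expand each leaf of an optimal tree into its twins. An edge $uv$ then contributes $\mu_1^3(|\T_{uv}|-2)+2\mu_1\mu_2$ in expectation. For (b), restrict an optimal tree $\T$ of $G^{(k)}$ to one random twin of each vertex. Given the twins $u',v'$ chosen for an edge, that edge has expected cost at most $2+|\T_{u'v'}|/k$. Average over the $k^2$ choices.
\end{proof}

We use three published results.

\begin{fact}[\cite{AGM} and {\cite[Lemma 1]{AKLP}}]\label{fact:sketch}
A graph on $n'\le n$ vertices has a randomized linear sketch of $\Ot(n')$ bits that can be maintained in a dynamic stream. With high probability, the sketch yields a weighted graph that preserves every cut, and hence the optimal HC cost, within a factor $1\pm\eps$.
\end{fact}

\begin{fact}[Finner \cite{Fin}]\label{fact:finner}
Let $\xi_1,\xi_2,\dots$ be finitely many independent random variables, and let $Y_j\ge0$ be a function of $(\xi_i)_{i\in I_j}$. Suppose that weights $\gamma_j>0$ satisfy $\sum_{j:\,i\in I_j}\gamma_j\le1$ for every $i$. Then $\E\prod_jY_j^{\gamma_j}\le\prod_j(\E Y_j)^{\gamma_j}$.
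\end{fact}

\begin{fact}[Boolean Hidden Hypermatching \cite{VY}]\label{fact:bhh}
Fix $\ell\ge2$ and let $\nu$ be a multiple of $2\ell$. Alice has $x\in\{0,1\}^\nu$. Bob has a partition of $[\nu]$ into sets $e$ of size $\ell$, and a bit $w_e$ for each set. The values $w_e\oplus\bigoplus_{j\in e}x_j$ are promised to be all $0$ (the even case) or all $1$ (the odd case). If Alice sends one message and Bob decides the case with constant error below $1/2$, then the message has $\Omega(\nu^{1-1/\ell})$ bits, even with public randomness.
\end{fact}

\section{Hierarchical Clustering using Vertex Sampling}\label{sec:sampling}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be a graph on $n\ge2$ vertices, and let $0<p\le\eps\le1/2$. Let $U$ contain each vertex independently with probability $p$, and put $Y=\OPT(G[U])/p^3$. Then $\E Y\le\OPT(G)+n^2/p$, and with probability at least $1-n^{-2}$,
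\[
Y\ \ge\ (1-C\eps)\,\OPT(G)-\frac{Cn^2\log^3n}{\eps^7p}.
\]
\end{theorem}

The proof samples one independent set at a time. Section~\ref{sec:uniform} proves a uniform deviation bound for vertices of similar degree. Section~\ref{sec:resample} turns this bound into a statement about trees. Section~\ref{sec:finish} reduces a general graph to a sequence of independent sets.

\subsection{A Uniform Bound for Priced Labelings}\label{sec:uniform}

Fix $0<\eta\le1/10$ and integers $N\ge1/\eta$, $1\le D\le N$ and $q\ge1$. Consider a bipartite graph with sides $A$ and $B$, each of size at most $N$, in which every $a\in A$ has degree in $[D,2D)$. Put $M=\lfloor7N/(\eta^2D)\rfloor$. A \emph{configuration} consists of:
\begin{itemize}
\item a label set $X=\{1,\dots,|X|\}$ with $|X|\le M$;
\item a symmetric function $\rho:X\times X\to\{1,\dots,2N\}$ with $\rho(x,z)\le\max\{\rho(x,x'),\rho(x',z)\}$ for all $x,x',z$;
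\item prices $\pi:X\to\{0,\dots,4DN\}$;
\item a labeling $y:B\to X$.
\end{itemize}
For $a\in A$ and $x\in X$, define
\[
c_a(x)=\sum_{b\in\Gamma(a)}\rho(x,y_b),\qquad f_a(x)=c_a(x)+\pi(x),\qquad F_a=\min_{x\in X}f_a(x).
\]

\begin{lemma}\label{lem:uniform}
Let $A'$ contain each vertex of $A$ independently with probability $1/q$. With probability at least $1-N^{-7}$, every configuration satisfies
\[
\sum_{a\in A}F_a\ \le\ (1+4\eta)\,q\sum_{a\in A'}F_a+O(\eta^{-3}qN^2\log^2N).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: near-optimal labels have short descriptions.}
Fix a configuration. For all labels $x,x',z$ we have
\begin{equation}\label{eq:tri}
|\rho(x,z)-\rho(x',z)|\ \le\ \rho(x,x')\ \le\ \rho(x,z)+\rho(x',z).
\end{equation}
Let $\tau=\min\{1,C_0\log N/(\eta^2D)\}$ for a large constant $C_0$. For $S\subseteq B$, define
\[
\hat f_a(x)=\pi(x)+\tau^{-1}\sum_{b\in\Gamma(a)\cap S}\rho(x,y_b).
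\]
We claim that some $S$ with $|S|\le2\tau N$ satisfies, for all $a,x,x'$,
\begin{equation}\label{eq:diff}
\big|(\hat f_a(x)-\hat f_a(x'))-(f_a(x)-f_a(x'))\big|\le\eta D\,\rho(x,x').
\end{equation}
If $\tau=1$, take $S=B$. Otherwise sample $S$ at rate $\tau$. The error in \eqref{eq:diff} is a sum of fewer than $2D$ independent centered terms. By the left inequality in \eqref{eq:tri}, each has magnitude at most $\rho(x,x')/\tau$ and variance at most $\rho(x,x')^2/\tau$. By Bernstein's inequality, \eqref{eq:diff} fails with probability at most $2\exp(-\eta^2D\tau/5)$. There are at most $NM^2\le49N^7$ triples, and $|S|\le2\tau N$ with probability at least $1/2$. This proves the claim.

Let $\hat x_a$ be the smallest label minimizing $\hat f_a$, and let $x_a^*$ minimize $f_a$. By \eqref{eq:diff} and the right inequality in \eqref{eq:tri},
\[
f_a(\hat x_a)-f_a(x_a^*)\le\eta D\,\rho(\hat x_a,x_a^*)\le\eta\big(f_a(\hat x_a)+f_a(x_a^*)\big).
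\]
Hence
\begin{equation}\label{eq:near}
F_a\le f_a(\hat x_a)\le\tfrac{1+\eta}{1-\eta}F_a.
\end{equation}

The labels $\hat x_a$ are determined by the \emph{description} $(X,\rho,\pi,S,y|_S)$. We count descriptions. Off the diagonal, $\rho$ is an ultrametric. It is therefore determined by a suitable ordering of $X$ and its values on consecutive labels. Including the diagonal, there are at most $M!\,(2N)^{2M}$ choices of $\rho$. There are at most $(4DN+1)^M$ choices of $\pi$, and at most $(NM+1)^{2\tau N}$ choices of $(S,y|_S)$. So there are at most $e^\Lambda$ descriptions, where
\[
\Lambda=C_1\eta^{-2}(N/D)\log^2N
\]
for a large constant $C_1$.

\textbf{Step 2: a tail bound for one description.}
Fix a description, and with it the labels $\hat x_a$. Let $\xi_a$ indicate that $a\in A'$, and put
\[
\omega_a=1-(1+\eta)q\xi_a,\qquad\lambda=\eta/(2q).
\]
For $\kappa\in[0,1]$, the inequality $e^{-u}\le1-u+u^2/2$ for $u\ge0$ gives
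\begin{equation}\label{eq:mgf}
\E e^{\lambda\omega_a\kappa}\le\exp\big(-\lambda\eta\kappa+\tfrac12\lambda^2(1+\eta)^2q\kappa^2\big)\le1.
\end{equation}
Define
\[
Z_b=\max_{z\in X}\sum_{a\in\Gamma(b)}\omega_a\frac{\rho(\hat x_a,z)}{2N},\qquad
Z_0=\sum_{a\in A}\omega_a\frac{\pi(\hat x_a)}{4DN},\qquad
Z=\frac{Z_0}{2}+\sum_{b\in B}\frac{Z_b}{4D}.
\]
For \emph{every} labeling $y$ of $B$,
\begin{equation}\label{eq:Z}
\sum_{a\in A}\omega_af_a(\hat x_a)\le2N\sum_{b\in B}Z_b+4DN\,Z_0=8DN\,Z.
\end{equation}
By \eqref{eq:mgf} and independence, $\E e^{\lambda Z_0}\le1$ and $\E e^{\lambda Z_b}\le M$. Each $\xi_a$ affects $Z_0$ and fewer than $2D$ of the $Z_b$. So Fact~\ref{fact:finner} applies with weights $1/2$ and $1/(4D)$, and it gives
\[
\E e^{\lambda Z}\le M^{N/(4D)}\le e^\Lambda.
\]
By Markov's inequality, $Z>3\Lambda/\lambda$ with probability at most $e^{-2\Lambda}$.

\textbf{Step 3: the union bound.}
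With probability at least $1-e^{-\Lambda}\ge1-N^{-7}$, every description has $Z\le3\Lambda/\lambda$. Assume this event, take any configuration, and use its description from Step 1. By \eqref{eq:near} and \eqref{eq:Z},
\[
\sum_{a\in A}F_a\le(1+\eta)q\sum_{a\in A'}f_a(\hat x_a)+\frac{24DN\Lambda}{\lambda}
\le\frac{(1+\eta)^2}{1-\eta}\,q\sum_{a\in A'}F_a+O(\eta^{-3}qN^2\log^2N).
\]
Finally, $(1+\eta)^2/(1-\eta)\le1+4\eta$.
\end{proof}

\subsection{Resampling an Independent Set}\label{sec:resample}

To \emph{resample} an independent set $A$ is to treat each $a\in A$ independently as follows. With probability $1/q$, keep $a$ and replace it by $q$ twins. Otherwise, delete it.

\begin{lemma}\label{lem:resample}
Let $0<\eta\le1/10$ and $N\ge1/\eta$. Let $G$ have at most $N$ vertices, and obtain $G'$ by resampling an independent set $A$. With probability at least $1-N^{-6}$, either $G'$ has more than $N$ vertices or
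\[
\OPT(G)\le(1+O(\eta))\,\OPT(G')+O(\eta^{-3}qN^2\log^3N).
\]
\end{lemma}

\begin{proof}
Let $B=V(G)\setminus A$. For each power of two $D\le N$, let $A_D$ consist of the vertices of $A$ with degree in $[D,2D)$. Assume that the event of Lemma~\ref{lem:uniform} holds for every pair $(A_D,B)$, and that $G'$ has at most $N$ vertices. We may assume that $B$ is nonempty. Let $\T'$ be an optimal tree for $G'$.

\textbf{Rounding the tree.}
Put $k_0=1$ and $k_{j+1}=\lceil(1+\eta)k_j\rceil$. Let $J$ be the least index with $k_J\ge|V(G')|$, so that $k_J\le2N$. We build nested partitions $\Pc_J,\dots,\Pc_0$ of $V(G')$, starting with $\Pc_J=\{V(G')\}$. To obtain $\Pc_j$, split each part of $\Pc_{j+1}$ into the maximal clusters of $\T'$ of size at most $k_j$. Then, within each part of $\Pc_{j+1}$, repeatedly merge two pieces that both have size at most $k_j/2$.

Parts of $\Pc_j$ have size at most $k_j$. Also $|\Pc_j|\le2N/k_j+|\Pc_{j+1}|$, and so
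\begin{equation}\label{eq:parts}
|\Pc_j|\le3N/(\eta k_j).
\end{equation}
Let $\sigma(u,v)$ be the least $k_j$ such that $u$ and $v$ share a part of $\Pc_j$. For distinct vertices we have $\sigma(u,v)\le(1+\eta)|\T'_{uv}|$. Hence
\begin{equation}\label{eq:sigma}
\sum_{uv\in E(G')}\sigma(u,v)\le(1+\eta)\OPT(G').
\end{equation}
As in Fact~\ref{fact:range}, every vertex $u$ of $G'$ satisfies $\sum_{v\in\Gamma(u)}\sigma(u,v)\ge\deg(u)^2/2$.

\textbf{Labels for one degree class.}
Fix a nonempty class $A_D$. Let $j=j(D)\le J$ be the largest index with $k_j\le\max\{1,\eta D\}$. Since $k_J\ge|B|\ge D$ and $k_{i+1}\le2k_i$ for all $i$, we have $k_j\ge\eta D/2$. The labels are the parts of $\Pc_j$, together with an overflow label $*$. By \eqref{eq:parts}, there are at most $7N/(\eta^2D)$ labels.

For parts $x,x'$, let $\rho(x,x')$ be the least $k_i$ with $i\ge j$ such that $x$ and $x'$ lie in one part of $\Pc_i$. Set $\rho=2N$ whenever one argument is $*$. Let $y_b$ be the part containing $b$. Together with any integer prices in $[0,4DN]$, this is a configuration.

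Let $a'$ be a twin of a kept vertex $a\in A_D$, and let $x(a')$ be the part containing $a'$. Then $\rho(x(a'),y_b)=\max\{\sigma(a',b),k_j\}$. If $k_j=1$, this is $\sigma(a',b)$. Otherwise it differs from $\sigma(a',b)$ for at most $k_j$ vertices $b$, and the total difference is at most $k_j^2\le\eta^2D^2$. In both cases,
\begin{equation}\label{eq:coarse}
c_a(x(a'))\le(1+2\eta^2)\sum_{b\in\Gamma(a)}\sigma(a',b).
\end{equation}

\textbf{Placing the class.}
For a part $x$, let $h(x)$ count the twins from this class that lie in $x$. Give $x$ the capacity $\mathrm{cap}(x)=\lfloor(1+4\eta)h(x)\rfloor$, and leave $*$ uncapacitated. Consider the cheapest assignment of all of $A_D$ to labels that respects the capacities, where assigning $a$ to $x$ costs $c_a(x)$.

This is a transportation problem with integer data. By duality and total unimodularity, its optimum equals
\[
\sum_{a\in A_D}F_a-\sum_{x\ne*}\mathrm{cap}(x)\,\pi(x)
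\]
for some nonnegative integer prices with $\pi(*)=0$. Since $c_a(*)<4DN$, we may truncate the prices at $4DN$. Lemma~\ref{lem:uniform} therefore applies to them. For each twin $a'$ of a kept vertex $a$ we have $F_a\le c_a(x(a'))+\pi(x(a'))$. So the optimum is at most
\[
(1+4\eta)\sum_{a'}c_a(x(a'))+\sum_{x\ne*}\big((1+4\eta)h(x)-\mathrm{cap}(x)\big)\pi(x)+O(\eta^{-3}qN^2\log^2N).
\]
The middle sum is at most $4DN\cdot7N/(\eta^2D)$, which the last term absorbs. By \eqref{eq:coarse}, the class has a feasible assignment of cost at most
\begin{equation}\label{eq:class}
(1+O(\eta))\sum_{a'}\sum_{b\in\Gamma(a')}\sigma(a',b)+O(\eta^{-3}qN^2\log^2N).
\end{equation}

\textbf{Building the tree.}
For each $i$ and each part $x\in\Pc_i$, form a set $\bar x\subseteq V(G)$. It consists of $x\cap B$ and, for every class with $j(D)\le i$, the vertices of $A_D$ assigned to a part contained in $x$. These sets form a laminar family. Adding $V(G)$ and the singletons gives a tree for $G$.

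The capacities ensure that $|\bar x|\le(1+4\eta)|x|\le(1+4\eta)k_i$. So an edge $bb'$ inside $B$ costs at most $(1+4\eta)\sigma(b,b')$. An edge $ab$ with $a$ assigned to $x$ costs at most $(1+4\eta)\rho(x,y_b)$. This includes $x=*$, because no edge costs more than $N$. Sum \eqref{eq:class} over the $O(\log N)$ classes and apply \eqref{eq:sigma}.
\end{proof}

\subsection{From Independent Sets to All Vertices}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound on $\E Y$ is Fact~\ref{fact:twins}(a) with $\mu_1=\mu_2=p$. For the lower bound, we may assume that $Cn^2\log^3n/(\eps^7p)\le n^3$, since otherwise the claim is vacuous. Put
\[
r=\lceil10/\eps\rceil,\qquad\eta=\eps/r,\qquad q=\lceil r/p\rceil,\qquad N=2rn.
\]

Let $G_0$ have vertex set $V\times[r]$, with an edge $(u,i)(v,j)$ whenever $uv\in E$ and $i\ne j$. Thus $G_0$ is $G^{(r)}$ without the edges $(u,i)(v,i)$. Route each missing edge along a path $(u,i),(v,j),(u,l),(v,i)$, choosing $j$ and $l$ uniformly so that $i,j,l$ are distinct. Each edge of $G_0$ is used $3/(r-1)$ times in expectation. In any tree, $|\T_{\cdot\cdot}|$ satisfies the triangle inequality. Together with Fact~\ref{fact:twins}(b), this gives
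\begin{equation}\label{eq:G0}
\OPT(G)\le\Big(1+\frac{3}{r-1}\Big)\frac{\OPT(G_0)}{r^3}+n^2.
\end{equation}

Each set $V\times\{i\}$ is independent. Obtain $G_i$ from $G_{i-1}$ by resampling it. This set grows beyond $2n$ vertices with probability at most $e^{-n/(3q)}\le n^{-7}$, by our assumption on $p$. Now apply Lemma~\ref{lem:resample} $r$ times. Except with probability $r(N^{-6}+n^{-7})$,
\begin{equation}\label{eq:chain}
\frac{\OPT(G_0)}{r^3}\le(1+O(\eps))\frac{\OPT(G_r)}{r^3}+O\Big(\frac{n^2\log^3n}{\eps^7p}\Big).
\end{equation}

It remains to compare $G_r$ with $G[U]$. Let $W$ be the set of vertices $v$ for which some copy $(v,i)$ was kept. Each vertex lies in $W$ independently, with probability at most $r/q\le p$. We may therefore generate $U\supseteq W$ by adding further vertices independently.

Condition on $W$ and $U$. The numbers of kept copies of the vertices in $W$ are independent and identically distributed. Each is stochastically dominated by $1+\mathrm{Bin}(r,1/q)$, so it has mean at most $1+p$ and second moment at most $(1+2p)^2$. The graph $G_r$ is a subgraph of the graph obtained from $G[W]$ by giving each vertex $q$ twins per kept copy. By Fact~\ref{fact:twins}(a),
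\[
\E[\OPT(G_r)\mid U]\le q^3(1+2p)^3\OPT(G[U])\le(1+O(\eps))\,r^3Y.
\]
By Markov's inequality, for every $U$ we have $\OPT(G_r)\le(1+O(\eps))r^3Y$ with conditional probability at least $\eps/2$. If this event and \eqref{eq:chain} both hold, then \eqref{eq:G0} gives the claimed bound on $Y$. That bound depends only on $U$. So it fails with probability at most $(2/\eps)\,r(N^{-6}+n^{-7})\le n^{-2}$.
\end{proof}

\begin{corr}\label{cor:est}
Given $\eps$, $\alpha\ge1$ and $m_0\le m$, one can choose $\Ot(1)$ random vertex sets $U_i$ without looking at the edges, so that the following holds with high probability. Each $U_i$ has size $\Ot(g(m_0,\alpha)+1)$, and $(1\pm\eps)$-approximations to the values $\OPT(G[U_i])$ yield a $(1+O(\eps))\alpha$-estimate of $\OPT(G)$.
\end{corr}
\begin{proof}
We may assume that $\eps<1/(2C)$. Put $\Delta=\eps\alpha m_0^2/n$, which is at most $\eps\alpha\OPT(G)$ by Fact~\ref{fact:range}. Let $p=Cn^2\log^3n/(\eps^7\Delta)$. If $p>\eps$, then $n=\Ot(g(m_0,\alpha))$ and we use $V$ itself.

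Otherwise, let $Y^*$ be the minimum of $O(\eps^{-1}\log n)$ independent copies of $Y$. Each copy is at most $(1+\eps)\E Y$ with probability at least $\eps/2$. So, with high probability,
\[
(1-C\eps)\OPT(G)-\Delta\le Y^*\le(1+\eps)(\OPT(G)+\Delta).
\]
Add $\Delta$ to the approximate value of $Y^*$ and rescale by $1+O(\eps)$.
\end{proof}

\section{Sublinear Algorithms in the Streaming, Query and MPC Models}\label{sec:alg}

\begin{theorem}\label{thm:streamub}
Given $m_0\le m$ and $\alpha\ge1$, a $(1+\eps)\alpha$-estimate can be computed with high probability in one pass over a dynamic stream, using $\Ot(g(m_0,\alpha)+1)$ space. It can also be computed from $\Ot(g(m_0,\alpha)^2+1)$ non-adaptive pair queries.
\end{theorem}
\begin{proof}
Choose the sets of Corollary~\ref{cor:est}, with $\eps$ reduced by a constant factor. In a stream, store these sets and maintain the sketch of Fact~\ref{fact:sketch} for each $G[U_i]$. The optimum of each sparsifier can be found within the same space by enumerating trees. In the query model, read each $G[U_i]$ in full.
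\end{proof}

For a $(1+\eps)$-estimate, the space is $o(n)$ when $m\ge n^{3/2+\theta}$. The number of queries is $o(n)$ when $m\ge n^{7/4+\theta}$.

In the MPC model, the edges are split arbitrarily among $k$ machines with public randomness. Each machine has $s$ words of memory, where a word has $O(\log n)$ bits and holds one edge. In a one-round protocol, a designated coordinator receives at most $s$ words in total and then outputs the answer. As in \cite{AKLP}, the input occupies essentially the fewest machines possible. Concretely, we assume $ks\le4m$.

\begin{theorem}\label{thm:mpcub}
For $1\le\alpha\le n$, a $(1+\eps)\alpha$-estimate can be computed with high probability in one MPC round with $s=\Ot(n^{5/4}/\alpha^{1/4})$.
\end{theorem}
\begin{proof}
All machines know the lower bound $m_0=ks/4\le m$. They use public randomness to choose the same sets $U_i$ and the same sketches. Each machine sketches its own edges inside each $U_i$ and sends the results to the coordinator, which adds them.

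The minimum of two numbers is at most their geometric mean, so $m_0\,g(m_0,\alpha)\le n^{5/2}/\sqrt\alpha$. Also $m_0\le n^2\le n^{5/2}/\sqrt\alpha$. The total communication is therefore
\[
k\cdot\Ot(g(m_0,\alpha)+1)=\Ot\Big(\frac{n^{5/2}}{s\sqrt\alpha}\Big).
\]
This is at most $s$ for a suitable $s=\Ot(n^{5/4}/\alpha^{1/4})$.
\end{proof}

\section{Tight Streaming Lower Bounds}\label{sec:streamlb}

\subsection{The Hard Instances}

For even $h\ge4$, fix a $3$-regular graph $H$ on $h$ vertices with edge expansion at least an absolute constant $c_0>0$. We call its vertices \emph{hubs}. A \emph{bridge} for an edge $uv$ of $H$ is a graph on $u$, $v$ and $\lambda\ge1$ private vertices, with no edge $uv$.

\begin{lemma}\label{lem:bridge}
If $G$ contains a $t$-edge-connected bridge for every edge of $H$, then $\OPT(G)=\Omega(t\lambda h^2)$.
\end{lemma}
\begin{proof}
We may assume that $G$ is the union of the bridges, with $n'=h+3h\lambda/2$ vertices. An optimal binary tree has a cluster $S$ with $n'/3\le|S|\le2n'/3$. Every edge leaving $S$ costs at least $n'/3$. Suppose that $S$ splits $b$ bridges, so that at least $tb$ edges leave it.

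By expansion, one side of the cut contains at most $b/c_0$ hubs. Every bridge that meets this side is either split or incident to one of those hubs. Hence
\[
n'/3\le b/c_0+\lambda(b+3b/c_0),
\]
which gives $b=\Omega(h)$.
\end{proof}

\paragraph{The switch graph.}
Fix $\ell$. Let $h$ be a multiple of $4$, and put $\nu=3h\ell/2$. We encode an instance of Fact~\ref{fact:bhh} as a graph $F$ on $f=h+4\nu$ vertices. These are the hubs and the vertices $j^-_\beta,j^+_\beta$ for $j\in[\nu]$ and $\beta\in\{0,1\}$.

Alice contributes the matching of $2\nu$ edges $j^-_\beta j^+_{\beta\oplus x_j}$. Bob identifies his $3h/2$ sets with the edges of $H$. For the set $e=\{j_1,\dots,j_\ell\}$ identified with $uv$, he joins:
\begin{itemize}
\item $(j_i)^+_\beta$ to $(j_{i+1})^-_\beta$, for all $i<\ell$ and both values of $\beta$;
\item $u$ to $(j_1)^-_0$ and $(j_\ell)^+_{w_e}$;
\item $v$ to $(j_1)^-_1$ and $(j_\ell)^+_{1\oplus w_e}$.
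\end{itemize}
Each set produces two paths. In the even case, each path returns to the hub where it starts, so every component has $1+6\ell$ vertices. In the odd case, both paths join $u$ to $v$ and together form a bridge. The graph has at most $3f$ edges. By Lemma~\ref{lem:bridge},
\begin{equation}\label{eq:F}
\OPT(F)=O(\ell f)\ \text{ in the even case},\qquad\OPT(F)=\Omega(f^2/\ell)\ \text{ in the odd case}.
\end{equation}

\subsection{The Lower Bounds}

\begin{theorem}\label{thm:streamlb}
For every $\theta>0$ there is $c>0$ such that the following holds for $m\ge n$ and $1\le\alpha\le cn^2/m$. Suppose that a one-pass algorithm computes an $\alpha$-estimate with probability $2/3$ on insertion-only streams of graphs with $n$ vertices and $\Theta(m)$ edges. Then it uses $\Omega(g(m,\alpha)^{1-\theta})$ bits.
\end{theorem}
\begin{proof}
Let $\ell=\max\{2,\lceil1/\theta\rceil\}$. Constants in this proof may depend on $\ell$. Put $d=\lceil m/n\rceil+1$ and $\delta=\lceil C'\alpha d^2/n\rceil$ for a large constant $C'$. By taking $c$ small, we ensure that $\delta=O(d)$ and that $\alpha\delta/n$ is smaller than any constant we need.

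Choose $f$ with $n/4\le f\delta\le n/2$. The input is the disjoint union of $F^{(\delta)}$, fixed cliques of size $d$ on about $n/2$ vertices, and isolated vertices. It has $\Theta(m)$ edges. By \eqref{eq:F} and Fact~\ref{fact:twins}, its optimal cost is $O(nd^2+n\delta^2)$ in the even case and $\Omega(\delta n^2)$ in the odd case. Our choices make the ratio of these costs exceed $\alpha$.

Alice streams her edges and sends the memory contents to Bob, who finishes the stream. Fact~\ref{fact:bhh} gives the bound, since $\nu=\Theta(n/\delta)=\Theta(g(m,\alpha))$.
\end{proof}

For $\alpha\ge n^2/m$, counting the edges suffices, by Fact~\ref{fact:range}. So Theorems~\ref{thm:streamub} and~\ref{thm:streamlb} cover all approximation ratios up to a constant factor. The same framework also handles several passes.

\begin{theorem}\label{thm:multi}
An algorithm that computes an $\alpha$-estimate with probability $2/3$ in $R$ passes uses $\Omega(n/(\alpha R\log n))$ bits, even on bounded-degree graphs.
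\end{theorem}
\begin{proof}
Let $h=\Theta(\alpha\log n)$, with a large implied constant. We may assume that $h$ is at most a small constant times $n$. We reduce from set disjointness on inputs $x,y\in\{0,1\}^\nu$ with $\nu=\Theta(n/h)$, which needs $\Omega(\nu)$ bits of communication \cite{KS}.

Replace each edge of $H$ by a chain $v_0,\dots,v_\nu$ whose ends are its two hubs. For each $j$, attach two new vertices $a_j,b_j$ to $v_{j-1}$. Alice adds $a_jv_j$ if $x_j=0$, and Bob adds $b_jv_j$ if $y_j=0$.

If the inputs are disjoint, every chain is a connected bridge, so the optimum is $\Omega(hn)$. Otherwise every chain is broken, and all components have $O(\nu)$ vertices. Removing the hubs and recursively halving the chains then costs $O(n\log n)$. An $\alpha$-estimate separates the two cases.
\end{proof}

\section{A Tight One-Round MPC Lower Bound}\label{sec:mpclb}

\begin{theorem}\label{thm:mpclb}
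Fix $\theta>0$. For large $n$, $\alpha\ge1$ and $n\le s\le n^{5/4-\theta}/\alpha^{1/4}$, no one-round MPC protocol with memory $s$ computes an $\alpha$-estimate with probability $2/3$.
\end{theorem}
\begin{proof}
The hypothesis implies $n/\alpha\ge n^{4\theta}$. Put $\ell=\lceil1/\theta\rceil$ and $d=\lfloor c\sqrt{n/\alpha}\rfloor$ for a small constant $c=c(\ell)>0$.

\textbf{The input distribution.}
Half of the vertices carry fixed cliques of size $d$, with $m_1=\Theta(nd)\ge s$ edges in total. Divide these edges evenly among $k=\lceil2m_1/s\rceil$ workers. Since $s\ge n$, we have $k=O(d)$. The coordinator is one further machine, and $(k+1)s\le4m_1$.

Let $W$ be the other half of the vertices. Reserve between $n/20$ and $n/10$ vertices of $W$ for the switch graph $F$. On other vertices of $W$, place $\lceil2\nu/k\rceil$ disjoint copies of $K_{k,k}$. Their union decomposes into $k$ perfect matchings. Trim each of these to exactly $2\nu$ edges, and call the results \emph{decoys}.

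One worker, to be chosen below, receives Alice's matching. Every other worker $i$ receives the $i$th decoy. The coordinator receives Bob's edges. Finally, relabel $W$ by a uniformly random permutation. Every machine holds at most $s$ edges.

The cliques and decoys form components of size $O(d)$, and contribute $O(nd^2)$ to the optimum. By \eqref{eq:F}, the optimum is $O(nd^2+\ell n)$ in the even case and $\Omega(n^2/\ell)$ in the odd case. The ratio exceeds $\alpha$ when $c$ is small.

\textbf{Choosing the worker.}
Whether worker $i$ holds a decoy or Alice's matching, it sees its fixed clique edges and a uniformly random matching of size $2\nu$ in $W$. Its message to the coordinator therefore has the same expected length $\mu_i$ in both cases, for every $x$. The input in which all workers hold decoys is legal, so $\sum_i\mu_i=O(s\log n)$. Choose a worker with
\[
\mu_i=O\Big(\frac{s\log n}{k}\Big)=O\Big(\frac{s^2\log n}{nd}\Big)=O(n^{1-2\theta}\log n).
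\]

\textbf{The reduction.}
Alice and Bob draw the permutation from public randomness. Alice simulates this worker and sends its message, unless the message is longer than $100\mu_i$. Bob simulates all other machines and reads the case from the estimate. The error is at most $1/3+1/100$, and the message has $o(\nu^{1-1/\ell})$ bits. This contradicts Fact~\ref{fact:bhh}.
\end{proof}

\section{Tight Query Lower Bounds for Bounded Adaptivity}\label{sec:querylb}

An algorithm may ask for the degree of a vertex, for its $i$th neighbor, or whether a pair is an edge. An $R$-round algorithm submits $R$ batches of queries, and each batch may depend on the answers to earlier ones.

\begin{theorem}\label{thm:querylb}
There is a constant $C$ such that the following holds for $\alpha,R\ge1$ and $n\le m\le n^{3/2}/(C\alpha R\log n)$. Suppose that an $R$-round algorithm computes an $\alpha$-estimate with probability $2/3$ on graphs with $n$ vertices and $\Theta(m)$ edges. Then its number of queries is
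\[
\Omega\Big(\frac1R\min\Big\{m,\ \frac{n^4}{\alpha m^2R\log n}\Big\}\Big).
\]
\end{theorem}

Taking $m=n^{4/3}/(\alpha R\log n)^{1/3}$ gives the worst-case bound $\Omt(n^{4/3}/(\alpha^{1/3}R^{4/3}))$.

\paragraph{The hard distribution.}
Put $j=\lceil2\log_2n\rceil$ and $L=(j+2)(2R+3)$, so that $L\le10jR$. Let $d_0=m/n$. Let $t$ be the least odd integer that is at least $C'\alpha Ld_0^3/n$, for a large constant $C'$. Let $w=\lceil d_0/t\rceil+1$. The hypothesis on $m$ gives $t=O(d_0)$. Thus $d:=4wt=\Theta(d_0)$, and $P:=w^2t=\Theta(d^2/t)$.

A \emph{block} is a clique on the $d$ vertices $\{\mathrm{in},\mathrm{out}\}\times\{1,2\}\times\mathbb Z_t\times[w]$. Each of its two ports $o\in\{\mathrm{in},\mathrm{out}\}$ has $P$ \emph{slots}. The slot $(a,b,c)\in[w]\times[w]\times\mathbb Z_t$ is a matching of $t$ edges. For $i\in\mathbb Z_t$, its $i$th edge has first endpoint $(o,1,i+c,a)$ and second endpoint $(o,2,i+2c,b)$. Each edge of the block lies in at most one slot.

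A \emph{cell} consists of two blocks, numbered $0$ and $1$. Each cell chooses an in-slot and an out-slot, independently and uniformly at random. For each edge $uv$ of $H$, form a \emph{ladder} of $L$ cells. Join $u$ to $t$ fixed vertices in block $0$ of each of the two end cells. Join $v$ to block $1$ of each end cell in the same way.

Consecutive cells are joined by a \emph{link}, which carries a bit $\beta$. For each $z\in\{0,1\}$ and $i\in\mathbb Z_t$, the link does the following.
\begin{itemize}
\item It deletes the $i$th edge of the out-slot in block $z$ of the earlier cell.
\item It deletes the $i$th edge of the in-slot in block $z\oplus\beta$ of the later cell.
\item It joins the first endpoints of these two edges to each other, and likewise their second endpoints.
\end{itemize}
The new edges take the places of the deleted ones in the adjacency lists. All degrees are therefore fixed in advance.

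The bits are uniformly random, subject to every ladder having even parity (the even case) or every ladder having odd parity (the odd case). Hubs and end cells have fixed names. The other cells are named by a uniformly random bijection. A vertex of a cell is identified by the name of the cell, its block and its coordinates.

Choose $h=\Theta(n/(dL))$, and pad with isolated vertices. There are $K=3hL/2=\Theta(n/d)$ cells and $\Theta(m)$ edges.

\begin{lemma}\label{lem:gap}
The optimal costs in the odd and even cases differ by a factor greater than $\alpha$.
\end{lemma}
\begin{proof}
In the even case, every component has at most $1+3dL$ vertices, and only $O(tK)$ edges lie outside the blocks. Using the components and the blocks as clusters costs $O(nd^2+tnL)$.

In the odd case, each ladder is a bridge with $\lambda=2dL$. It is $t$-edge-connected, because each block has lost only a matching. Lemma~\ref{lem:bridge} gives cost $\Omega(tn^2/(dL))$. This exceeds $\alpha$ times the even cost, by the choice of $t$ and because the hypothesis on $m$ makes $\alpha dL^2/n$ sufficiently small.
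\end{proof}

\paragraph{A simulator.}
Put $b=\lfloor K/(250R)\rfloor$, and fix a deterministic $R$-round algorithm that makes $Q\le bP/400$ queries. We answer its queries with a simulator that discloses extra information.

The simulator maintains a set of \emph{opened} cells, initially the end cells. A cell is \emph{located} if it is opened or next to an opened cell. The name and position of every located cell are disclosed. A link is \emph{revealed} if both of its cells are located, and then its bit and its two slots are disclosed. The slots of unrevealed links are \emph{hidden}.

A neighbor query, or a pair query within a block, concerns at most one edge of the original clique. It thus \emph{tests} at most one possible value of one slot. In each round, the simulator opens a cell if either of the following occurs:
\begin{itemize}
\item[(i)] a test hits the true value of one of its hidden slots;
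\item[(ii)] the total number of tests on the cell has reached $P/2$.
\end{itemize}
It then discloses the positions of the newly opened cells, the names of their neighbors, and the newly revealed links, in this order. Finally, it answers the batch according to the graph in which only the revealed links have been installed. By rule (i), an answer is wrong only if it is a pair query on an edge of an unrevealed link.

The simulator \emph{stops} as soon as more than $b$ cells other than the end cells would be opened. Until then, at most $3b+4K/L\le K/2$ cells are located.

Index the slots by the names of their cells. Everything the simulator learns is then a constraint on the naming alone, on a single slot, or on the bits alone. Conditioned on its history, the following statements therefore hold.
\begin{itemize}
\item The naming is uniform among the bijections that agree on the located cells.
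\item The hidden slots are independent of the naming and of each other.
\item Each hidden slot is uniform over its untested values, of which there are at least $P/2$.
\end{itemize}

\begin{lemma}\label{lem:sim}
In either case, the simulator stops with probability at most $1/100$. It gives a wrong answer before stopping with probability at most $1/100$. It reveals all links of some ladder before stopping with probability at most $1/n$.
\end{lemma}
\begin{proof}
\emph{Stopping.} Rule (ii) opens at most $2Q/P$ cells. Each test triggers rule (i) with conditional probability at most $2/P$. So the expected number of openings is at most $4Q/P\le b/100$, and Markov's inequality applies.

\emph{Wrong answers.} Fix a pair query, and condition on the history at the start of its round. For the answer to be wrong, the two cells must be consecutive in the required order, and at least one of them must be unlocated. This has probability at most $4/K$.

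Their hidden slots must also create the queried edge. This specifies one $[w]$-coordinate of each slot. Because $t$ is odd, it also specifies the difference of their $\mathbb Z_t$-coordinates. So it has probability at most $1/P$ for uniform slots, and at most $4/P$ given the history. The total probability of a wrong answer is at most $16Q/(KP)<1/100$.

\emph{Revealing a ladder.} Call a cell a \emph{seed} if it is opened in a round at whose start it was unlocated. The names opened in a round depend only on the history and the hidden slots. Hence the positions of the seeds, disclosed one at a time, are uniform among at least $K/2$ unlocated positions. Each seed lands in a given ladder with conditional probability at most $2L/K$. There are at most $b$ seeds, so that ladder receives at least $j$ of them with probability at most
\[
\binom bj\Big(\frac{2L}{K}\Big)^j\le\Big(\frac{2ebL}{jK}\Big)^j\le2^{-j}\le n^{-2}.
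\]
Thus, except with probability $1/n$, every ladder has fewer than $j$ seeds.

By induction on $i$, every cell opened by the end of round $i$ is within distance $i$ of a seed or an end cell of its ladder. Located cells are therefore within distance $R+1$ of such a cell. A ladder with fewer than $j$ seeds has at most $(j+1)(2R+3)<L$ located cells, so one of its links is unrevealed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:querylb}]
Fix the naming and the slots. The simulated run then depends only on the bits that it reveals. If a set of links omits at least one link of every ladder, its bits are uniform in both the even and the odd case. So every completed run that leaves a link of each ladder unrevealed has the same probability in both cases.

The real run equals the simulated run unless the simulator stops or gives a wrong answer. By Lemma~\ref{lem:sim}, the outputs in the two cases have total variation distance at most $3/100+1/n<1/3$. Averaging extends this bound to randomized algorithms. By Lemma~\ref{lem:gap}, an algorithm that computes an $\alpha$-estimate with probability $2/3$ achieves distance at least $1/3$. It must therefore make more than
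\[
\frac{bP}{400}=\Omega\Big(\frac{KP}{R}\Big)=\Omega\Big(\frac{m}{tR}\Big)
\]
queries. Substituting the value of $t$ completes the proof.
\end{proof}

\section{Conclusions and Future Directions}\label{sec:concl}

Estimating Dasgupta's cost is polynomially easier than finding a tree in one-round MPC and in streams of dense graphs. In the worst case it is no easier for query algorithms with few rounds. Both separations come from one structural fact: a random induced subgraph on $\Ot(n^4/m^2)$ vertices determines the optimal cost up to a factor $1+\eps$.

Two questions in the query model remain open. The first is the worst-case complexity of a polylogarithmic estimate under unlimited adaptivity. Our hard instances do not decide it, since a fully adaptive algorithm can follow a single ladder from end to end. The second is whether $o(n)$ queries suffice for all $m\ge n^{3/2+\theta}$. Theorem~\ref{thm:streamub} achieves this only for $m\ge n^{7/4+\theta}$.

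\end{document}
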